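\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Full Diagonalization on a Quantum Annealer with Four Measurements per Eigenstate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an annealing eigensolver that provably returns all eigenvalues and eigenstates of any $L\times L$ Hermitian matrix to any accuracy $\epsilon$. It uses at most $4L$ quantum annealing measurements on $O(L\log(L/\epsilon))$ spins. The number of measurements per eigenstate, known only empirically for earlier annealing eigensolvers, is thus bounded independently of the size, the level spacing and the accuracy. The classical work, including all programming of the annealer, is $L^2$ times a polylogarithm, whereas the earlier deflation methods need order $L^3$. Every local minimum of our Ising Hamiltonians encodes the correct answer, and an exact solution of the annealing dynamics gives a polylogarithmic annealing time per measurement. For $\epsilon\le 1/L$, the product of the numbers of spins and measurements is optimal up to a constant among algorithms that learn the matrix only through the annealer. We also give a variant with couplers $0,\pm1$ and a variant with $O(L)$ spins.
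\end{abstract}
\maketitle

\emph{Introduction}---Many calculations in condensed matter physics, chemistry and nuclear structure are limited by the cost of finding the whole spectrum of a Hermitian matrix $H$ of size $L\times L$. Standard exact diagonalization takes of order $L^3$ operations. The best proven classical algorithms take $L^{\omega+o(1)}$ operations at polynomial accuracy~\cite{Banks,Shah,Sobczyk}. Here $\omega$ is the exponent of matrix multiplication, for which a recent preprint gives $\omega\le 9/4$~\cite{Omega}. On gate-based quantum computers, variational methods reach excited states one at a time~\cite{Higgott}, without a general guarantee of convergence.

Quantum annealing (QA)~\cite{Kadowaki} offers another route, but it returns binary spins, whereas eigenstates are continuous. Teplukhin \emph{et al.} encode each amplitude in several spins and minimize the energy~\cite{Teplukhin}. Rahman \emph{et al.}~\cite{Rahman} and Krakoff \emph{et al.}~\cite{Krakoff} gain precision by repeatedly optimizing a binary correction to a trial state. Park and Lee~\cite{ParkLee} combine such corrections with deflation. They write the cost of the full spectrum as $\eta ML$, with $M$ measurements per eigenstate and annealing time $\eta$ per measurement. For tight-binding chains with $L\le60$ they report errors below $5\times10^{-3}$ after $M\approx50$ iterations of $100$ shots each. De Lucia \emph{et al.}~\cite{DeLucia} recently obtained full spectra of nuclear Hamiltonians by a related scheme.

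Three problems remain in these methods. First, we know of no proven bound on $M$. In the tests of Ref.~\cite{Krakoff}, the iteration count grows roughly as $L^{0.44}$ and increases when the gap narrows. Second, each step is a general Ising optimization, so no useful bound on $\eta$ is available. Third, deflation rewrites a dense matrix after every eigenstate, which already costs of order $L^3$ classical operations.

In this Letter, we solve all three problems by using the annealer for exact matrix-vector products instead of variational descent. A \emph{measurement} is one anneal of an Ising Hamiltonian on $N$ logical spins, followed by one readout. A \emph{local minimum} is a configuration whose energy is not lowered by any single spin flip. We assume $L\ge2$, $\|H\|\le1$ in operator norm, and $0<\epsilon,\delta\le1/4$, and we put
\begin{equation}
\ell=\log_2(L/\epsilon),\qquad \nu=\log_2(L\ell/\delta).
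\end{equation}
The task is to find an $L\times L$ matrix $U$ and a real diagonal matrix $E$ with
\begin{equation}
\|HU-UE\|\le\epsilon,\qquad \|U^\dagger U-I\|\le\epsilon .
\label{goal}
\end{equation}

\textbf{Theorem 1.} \emph{Each variant in Table~\ref{tab} uses at most $ML$ measurements. If every measurement returns a local minimum, then for every $H$ the output satisfies Eq.~(\ref{goal}), and the ordered entries of $E$ lie within $\epsilon$ of the ordered eigenvalues of $H$. The classical controller then performs an expected $L^2\ell^{O(1)}$ bit operations, including programming and readout. The same conclusions hold, except with probability $\delta$, if the measurements follow the staged Schr\"odinger evolution of duration $\eta$ defined below.}

Theorem 2 will show that variant A is optimal. All results are analytical.

\begin{table}[b]
\caption{\label{tab}Resources in Theorem 1. All Ising coefficients are integers in units of the initial transverse field, and $\hbar=1$.}
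\begin{ruledtabular}
\begin{tabular}{ccccc}
 & Spins $N$ & $M$ & Largest coupler & $\eta$\\
\hline
A & $O(L\ell)$ & $4$ & $(L\ell)^{O(1)}$ & $O(\nu^3)$\\
B & $O(L\ell)$ & $O(\log (L\ell))$ & $1$ & $O(\nu^2)$\\
C & $O(L)$ & $O(\ell^2)$ & $2^{O(\ell)}$ & $O((\ell+\nu)^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Algorithm of the eigensolver}---We reduce $H$ to a tridiagonal matrix by Householder reflections~\cite{Wilkinson}. The updates are kept in the factored forms of Refs.~\cite{Dongarra,Bischof}, so that each step changes only $O(L)$ stored numbers.

Let $u=\epsilon/(200L^2)$. To \emph{round} a vector or matrix means to approximate it within $u$ in norm on a fixed dyadic grid with $O(\ell)$ bits per entry. Let $H_0$ be a Hermitian rounding of $H$. The couplers store six $L\times L$ matrices,
\begin{equation}
H_0,\quad V,\quad W,\quad Y,\quad V^\dagger,\quad W^\dagger ,
\label{six}
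\end{equation}
on disjoint sets of spins. Initially $V=W=Y=0$. In one \emph{pass}, each stored matrix is multiplied exactly by its own vector of $O(\ell)$-bit entries, chosen by the controller. The next section implements a pass.

Step $k$ fills the $k$th columns $v_k,w_k,y_k$ of $V,W,Y$. After that step we define
\begin{equation}
A_k=H_0-VW^\dagger-WV^\dagger,\quad Q_k=I-YV^\dagger ,
\label{AQ}
\end{equation}
with $A_0=H_0$ and $Q_0=I$. These matrices are never formed. Let $e_k$ be the $k$th basis vector. For $k=1,\dots,L-1$ the procedure is as follows.

(i) One pass gives $a=A_{k-1}e_k$, since the controller already knows $W^\dagger e_k$ and $V^\dagger e_k$.

(ii) Let $a'$ be $a$ with its first $k$ entries set to zero, and let $\phi=\arg a_{k+1}$, with $\arg0=0$. Let $\hat v$ be the unit vector along $a'+e^{i\phi}\|a'\|e_{k+1}$, or $\hat v=e_{k+1}$ if $a'=0$. The reflection $P_k=I-2\hat v\hat v^\dagger$ acts only on coordinates beyond $k$ and maps $a'$ to $-e^{i\phi}\|a'\|e_{k+1}$. Round $\hat v$ to $v_k$, and record
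\begin{equation}
T_{kk}=a_k,\qquad T_{k+1,k}=T_{k,k+1}^*=-e^{i\phi}\|a'\| .
\end{equation}

(iii) A second pass gives $H_0v_k$, $V^\dagger v_k$ and $W^\dagger v_k$. A third completes $A_{k-1}v_k$ and $Q_{k-1}v_k$ through Eq.~(\ref{AQ}).

(iv) Store $v_k$ and the rounded vectors
\begin{align}
w_k&\simeq2A_{k-1}v_k-2(v_k^\dagger A_{k-1}v_k)v_k,\nonumber\\
y_k&\simeq2Q_{k-1}v_k .
\label{wy}
\end{align}

One more pass gives $T_{LL}=(A_{L-1})_{LL}$, and we round the tridiagonal matrix $T$, keeping it Hermitian. The controller finds its approximate eigenvalues $E_j$ and eigenvectors $z_j$, as described below. With $Z=(z_1,\dots,z_L)$, the output is $E$ and
\begin{equation}
U=Q_{L-1}Z=Z-Y(V^\dagger Z).
\end{equation}
This takes $L+1$ passes, the $j$th of which computes $V^\dagger z_j$ and $Y(V^\dagger z_{j-1})$. The total is $3(L-1)+1+(L+1)<4L$ passes.

\emph{Ising Hamiltonians for exact products}---After separating real and imaginary parts and rescaling, a pass consists of six products $Gx$. Each $G$ is an integer matrix of size $2L\times2L$ and each $x$ an integer vector. Their entries have modulus below $2^b$, with $b=\Theta(\ell)$. We encode $x$ in input spins by
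\begin{equation}
2x_j=\sum_{t=0}^{b-1}2^t(\sigma_{jt}+\sigma'_{jt}).
\label{input}
\end{equation}
Each input spin is pinned by a field of modulus $h$. We choose $h$ larger than the greatest possible sum of the moduli of its couplers, so the inputs are correct in every local minimum.

As in resistive crossbar arithmetic~\cite{Feinberg}, we split numbers into signed digits of $d$ bits. Write $G=\sum_p2^{dp}G^{(p)}$ with $|G^{(p)}_{ij}|<2^d$. Write $2x=\sum_q2^{dq}x^{(q)}$ by grouping $d$ consecutive terms of Eq.~(\ref{input}). Then
\begin{equation}
2(Gx)_i=\sum_n2^{dn}f_{in},\quad
f_{in}=\sum_{p+q=n}\sum_jG^{(p)}_{ij}x^{(q)}_j .
\label{forms}
\end{equation}
There are $O(L\lceil b/d\rceil)$ quantities $f=f_{in}$. Each is a linear form in the input spins, with integer coefficients of modulus below $4^d$. Its value is an even integer with $|f|\le\Phi=4^{d+1}Lb$.

To read $f$ in one measurement, we attach output spins $s_1,\dots,s_m$ to it, with $m=\lceil\log_{3/2}(5\Phi)\rceil$. Let $c_0=2$ and $c_k=\lfloor3c_{k-1}/2\rfloor$, and define
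\begin{equation}
\mathcal H_f=-\sum_{k=1}^m2^ks_kr_k,\qquad
r_k=13f-\sum_{l>k}c_ls_l .
\label{conv}
\end{equation}
This is an Ising Hamiltonian with integer two-body couplers.

\textbf{Lemma 1.} \emph{Every local minimum satisfies}
\begin{equation}
s_kr_k\ge-c_k\qquad(k=1,\dots,m).
\label{valid}
\end{equation}
\emph{Whenever Eq.~(\ref{valid}) holds, $f$ is the integer nearest to $\frac1{13}\sum_{k=1}^mc_ks_k$.}

\emph{Proof.} The local field on $s_k$ is $2^kr_k-c_k\sum_{l<k}2^ls_l$. In a local minimum its product with $s_k$ is nonnegative. Since $\sum_{l<k}2^l<2^k$, Eq.~(\ref{valid}) follows.

Next, $c_k-1\ge\frac32(c_{k-1}-1)$ gives $c_m\ge(3/2)^m\ge5\Phi$, so $|r_m|\le3c_m$. Suppose $|r_k|\le3c_k$. By Eq.~(\ref{valid}), $s_kr_{k-1}=s_kr_k-c_k$ lies in $[-2c_k,2c_k]$. Hence $|r_{k-1}|\le2c_k\le3c_{k-1}$. By induction $|r_0|\le6<13/2$. $\square$

Analog-to-digital conversion by energy minimization goes back to Tank and Hopfield~\cite{Tank}, whose network has spurious minima. Equation~(\ref{conv}) combines the graded weights used to embed circuits in local search~\cite{Schaffer} with the tolerance of base-$\beta$ expansions, $\beta<2$, to threshold errors~\cite{Daubechies}. This tolerance absorbs the back-action of the lower spins, so the weights stay polynomial in $\Phi$. For small Ising multipliers, and for the removal of local minima by linear programming, see Refs.~\cite{Martin,Geometric}.

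\emph{Variant A} takes $d=\lceil\log_2(Lb)\rceil$ and uses Eq.~(\ref{conv}) for every form. Then $m=O(d)$, so $N=O(L(b+d))=O(L\ell)$, and all coefficients are at most $2^{O(d)}=(L\ell)^{O(1)}$. A pass is one measurement, which gives $M=4$.

\emph{Variant B} takes $d=1$, so the forms have coefficients $0,\pm1$. Each form receives one output spin $s$ with energy $-s(f-\theta)$, where $\theta$ is an odd integer. A local minimum has $s=\mathrm{sgn}(f-\theta)$. Bisection on $\theta$, performed for all forms at once, completes a pass in $\lceil\log_2(\Phi+1)\rceil=O(\log (L\ell))$ measurements.

\emph{Variant C} does not split $G$ and keeps one pair of input spins per coordinate. It feeds in the $b$ one-bit vectors $x^{(q)}$ successively and reads each $Gx^{(q)}$ by bisection in $O(\ell)$ measurements. Thus $N=O(L)$, and a pass takes $O(\ell^2)$ measurements.

In every variant, a matrix entry affects $\ell^{O(1)}$ couplers. Changing $x$ or $\theta$ affects only the fields.

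\emph{Quantum annealing measurements}---The local-minimum condition is weak. It is met by ground states and by quenches that run to stability. It is also met by a Gibbs sample at temperature $\Theta$, except with probability $Ne^{-2/\Theta}$. Indeed, given the other spins, a spin that opposes its integer local field costs energy at least $2$.

To bound $\eta$ for coherent annealing, we first consider one spin with Hamiltonian
\begin{equation}
K(t)=-(1-\lambda)\sigma^x-\lambda F\sigma^z,\quad
\lambda=\frac1{1+e^{-t/\tau}} .
\label{two}
\end{equation}
This model belongs to the solvable Demkov--Kunike family~\cite{Demkov}. We derive the bound that we need.

\textbf{Lemma 2.} \emph{Let $\tau\ge2$ and $1/2\le|F|\le2e^\tau$. Start in the state $|+\rangle$ with $\sigma^x=1$ at $t=-3\tau^2$. The modulus $\beta(t)$ of the amplitude for $\sigma^z=-\mathrm{sgn}F$ obeys}
\begin{equation}
\beta(t)\le2e^{-\tau}+\frac{2+\tau}{2|F|}e^{-t/\tau}.
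\label{beta}
\end{equation}
\emph{In particular, $\beta(3\tau^2)\le3e^{-\tau}$.}

\emph{Proof.} By symmetry take $F>0$. Put $K_-=-\sigma^x$, $K_+=-F\sigma^z$ and $D=\sqrt{1+F^2}$, and first let the evolution start at $t=-\infty$. The Schr\"odinger equation reads
\begin{equation}
\frac{d\psi}{d\lambda}=-i\tau\Big[\frac{K_-}{\lambda}+\frac{K_+}{1-\lambda}\Big]\psi .
\end{equation}
It has regular singular points at $0,1,\infty$, each with two distinct imaginary exponents. In the basis of incoming solutions, the monodromies around $0$ and $1$ are $e^{2\pi\tau K_-}$ and $S^\dagger e^{-2\pi\tau K_+}S$, where $S$ is the unitary scattering matrix. Their product is the monodromy of a large circle, which is conjugate to $e^{2\pi\tau(K_--K_+)}$. Let $\mathcal P$ be the final excitation probability. Taking traces gives
\begin{align}
\cosh(2\pi\tau D)={}&(1-\mathcal P)\cosh[2\pi\tau(F-1)]\nonumber\\
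&+\mathcal P\cosh[2\pi\tau(F+1)].
\end{align}
Using $\sinh x/\sinh y\le e^{x-y}$ for $0\le x\le y$, we find
\begin{align}
\mathcal P&=\frac{\sinh[\pi\tau(D+F-1)]\sinh[\pi\tau(D-F+1)]}
{\sinh(2\pi\tau F)\sinh(2\pi\tau)}\nonumber\\
&\le e^{-2\pi\tau(1+F-D)}\le e^{-2\tau}.
\end{align}

For finite $t$, remove the diagonal phases from the two amplitudes, with $\dot\varphi=\lambda F$. Then $|\dot\psi_\uparrow|\le1$ and
\begin{equation}
\dot\psi_\downarrow=\xi\,\psi_\uparrow\frac{d}{dt}e^{2i\varphi},\qquad
\xi(t)=\frac{e^{-t/\tau}}{2F}.
\end{equation}
Integration by parts gives $|\psi_\downarrow(t)-\psi_\downarrow(\infty)|\le(2+\tau)\xi(t)$. Finally, starting at $-3\tau^2$ changes the state, up to a phase, by at most $\int_{-\infty}^{-3\tau^2}\lambda D\,dt\le D\tau e^{-3\tau}\le e^{-\tau}$. The three contributions add up to Eq.~(\ref{beta}). $\square$

The \emph{staged} anneal divides the spins into ordered groups, with the inputs first. In variant A, they are followed by levels $m,m-1,\dots,1$ of all copies of Eq.~(\ref{conv}). In variants B and C, they are followed by the output spins. Each Ising term is a spin times a function of earlier groups, and we assign it to the group of that spin.

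Every group has its own $\lambda$, which multiplies its Ising terms, while $1-\lambda$ multiplies its transverse field. All spins start in $|+\rangle$. The groups run through the schedule of Lemma 2 in turn, for a time $6\tau^2$ each, with $\lambda=0$ beforehand and $\lambda=1$ afterwards. Separate annealing lines for a few groups have been demonstrated~\cite{Deshpande}.

During a stage, later groups are uncoupled. Earlier groups have conserved $\sigma^z$ and can be treated as measured. The active spins therefore evolve independently under Eq.~(\ref{two}), with integer $F$. The case $F=0$ arises only when $r_k=0$, and then either outcome satisfies Eq.~(\ref{valid}). Otherwise the spin ends aligned with $F$, except with probability $9e^{-2\tau}$. Alignment gives correct inputs, correct comparisons, and Eq.~(\ref{valid}).

The whole algorithm reads $R\le NML=(L\ell)^{O(1)}$ spins. We choose $\tau$ so that $9Re^{-2\tau}\le\delta$ and $e^\tau$ exceeds all local fields. Thus $\tau=O(\nu)$ suffices in variants A and B, and $\tau=O(\ell+\nu)$ in variant C. There are $m+1=O(\nu)$ stages in variant A and two in the others. This proves the values of $\eta$ in Table~\ref{tab}.

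Variants B and C also work with a single $\lambda(t)$ for all spins, if the pinning field is raised to $h=\lceil e^\tau\rceil$. To see this, compare with the evolution in which the input spins inside every $f$ are replaced by their intended values. There all spins are independent, and Eq.~(\ref{beta}) gives $\lambda\beta\le2\tau e^{-\tau}$ for each input at all times. Let $J$ be the sum of the moduli of all couplers. The difference of the two Hamiltonians, applied to this product state, has norm at most $2J\lambda\beta$. By Duhamel's formula, the final states differ by at most $24J\tau^3e^{-\tau}$. Increasing $\tau$ by a constant factor keeps the total failure probability below $\delta$.

The staged variant B also tolerates calibration errors. Suppose its fields and input-output couplers carry independent centered Gaussian errors of width $\varsigma$, which may be static. Along the error-free sequence of measurements, each local field is shifted with variance at most $N\varsigma^2$. All shifts are at most $1/2$, except with probability $2Re^{-1/(8N\varsigma^2)}$, and then Lemma 2 still applies with the correct signs. Hence $\varsigma\le\mathrm{const}/\sqrt{L\ell\nu}$ adds at most $\delta$ to the failure probability. The tolerated error depends only logarithmically on $\epsilon$.

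\emph{Eigenvalues and eigenstates of the tridiagonal chain}---The controller must diagonalize $T$ in nearly quadratic time, even when levels are degenerate. In exact arithmetic this can be done by divide and conquer~\cite{Gu,Sobczyk}. We give a short argument at finite precision, which splits the levels by weak disorder in the spirit of Ref.~\cite{Banks}.

\textbf{Lemma 3.} \emph{For Hermitian tridiagonal $T$ with $\|T\|\le3/2$, an expected $L^2\ell^{O(1)}$ bit operations give $Z$ and $E$ with $\|TZ-ZE\|\le\epsilon/4$ and $\|Z^\dagger Z-I\|\le\epsilon/4$. Each $E_j$ is within $\epsilon/4$ of the $j$th eigenvalue of $T$.}

\emph{Proof.} Set
\begin{equation}
g=\frac{\epsilon^2}{10^4L^2},\qquad
\rho=\frac{\epsilon g}{20L},\qquad
\mu=\frac{\rho}{16L^2}.
\end{equation}
Form $T'$ by adding independent on-site energies, uniform in $[-\epsilon/8,\epsilon/8]$. We use Minami's estimate~\cite{Minami}, in the form proved for complex hopping by Graf and Vaghi~\cite{Graf}. It states that for $\mathrm{Im}\,z>0$, each $2\times2$ principal minor of $\mathrm{Im}(T'-z)^{-1}$ has expectation at most $\pi^2$ times the squared maximum of the disorder density. Here that maximum is $4/\epsilon$.

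Take $z=x+ig$. If two levels lie in $[x-g,x+g]$, the positive matrix $\mathrm{Im}(T'-z)^{-1}$ has two eigenvalues of at least $1/(2g)$. The sum of its $2\times2$ principal minors is then at least $1/(4g^2)$. By Markov's inequality, this has probability at most $32\pi^2g^2L^2/\epsilon^2$. Any two levels closer than $g$ lie in one of at most $5/g$ such intervals with $x\in g\mathbb Z$. Hence all spacings are at least $g$, except with probability $0.16$.

Draw $\zeta$ uniformly from $[-1,1]^L$. Each normalized eigenvector $\psi_j$ of $T'$ has an entry of modulus at least $L^{-1/2}$. Conditioning on the other entries of $\zeta$ gives $\Pr(|\psi_j^\dagger\zeta|\le t)\le t\sqrt L$. Thus all overlaps exceed $1/(10L^{3/2})$, except with probability $0.1$.

Find every level of $T'$ within $\mu$ by Sturm bisection, and call the results $E_j$. Solve $(T'-E_j-i\mu)x_j=\zeta$ and set $z_j=x_j/\|x_j\|$. If the overlap bound holds, then $\|x_j\|\ge(10\sqrt2L^{3/2}\mu)^{-1}$, so
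\begin{equation}
\|(T'-E_j)z_j\|\le\mu+\|\zeta\|/\|x_j\|\le15L^2\mu .
\end{equation}
A Sturm count and a tridiagonal elimination with partial pivoting each take $O(L)$ operations and are backward stable~\cite{Wilkinson,Higham}. The linear systems have condition number at most $5/\mu$. Therefore $O(\ell)$-bit arithmetic, including the rounding of the random numbers, keeps the residuals and $|\|z_j\|-1|$ below $\rho$.

The controller checks these two bounds and checks that consecutive $E_j$ differ by at least $g/2$. It repeats the trial if a check fails. A trial costs $L^2\ell^{O(1)}$ bit operations, succeeds with probability above $0.7$, and does not use the annealer.

For an accepted trial, Hermiticity gives $|E_i-E_j|\,|z_i^\dagger z_j|\le2\rho(1+\rho)$. Every entry of $Z^\dagger Z-I$ is then at most $5\rho/g$ in modulus, so $\|Z^\dagger Z-I\|\le5L\rho/g=\epsilon/4$. Moreover, $\|TZ-ZE\|\le\sqrt L\rho+\epsilon\|Z\|/8\le\epsilon/4$. The last claim follows from Weyl's inequality. $\square$

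\emph{Accuracy and cost for the full spectrum}---We now complete the proof of Theorem 1. Put $\tilde P_k=I-2v_kv_k^\dagger$, so that $\|\tilde P_k-P_k\|\le5u$. Without the rounding in Eq.~(\ref{wy}), we would have exactly $A_k=\tilde P_kA_{k-1}\tilde P_k$ and $Q_k=Q_{k-1}\tilde P_k$. Therefore, as long as $\|A_{k-1}\|,\|Q_{k-1}\|\le2$,
\begin{align}
\|A_k-P_kA_{k-1}P_k\|&\le20u+50u^2+2u(1+u)\le23u,\nonumber\\
\|Q_k-Q_{k-1}P_k\|&\le10u+u(1+u)\le12u .
\end{align}
Let $\Omega_k=P_1\cdots P_k$, which is exactly unitary. By induction, for $k<L$,
\begin{equation}
\|A_k-\Omega_k^\dagger H\Omega_k\|\le23Lu,\quad
\|Q_k-\Omega_k\|\le12Lu ,
\label{drift}
\end{equation}
and the assumed norm bounds persist.

Write $\Omega=\Omega_{L-1}$ and $B=\Omega^\dagger H\Omega$. Since $P_je_k=e_k$ for $j\ge k$,
\begin{equation}
Be_k=P_{L-1}\cdots P_k\,\Omega_{k-1}^\dagger H\Omega_{k-1}e_k .
\end{equation}
The vector $P_kA_{k-1}e_k$ vanishes beyond coordinate $k+1$, so it is fixed by all later reflections. By Eq.~(\ref{drift}), it lies within $23Lu$ of $Be_k$. Its entries on and below the diagonal are those recorded in column $k$ of $T$. The same bound holds for $T_{LL}$. Hermiticity, the Frobenius norm and the rounding of $T$ give
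\begin{equation}
\|B-T\|\le23Lu\sqrt{2L}+u\le0.17\epsilon .
\label{BT}
\end{equation}

In particular, Lemma 3 applies, and $\|Z\|\le1.04$ and $\|E\|\le2$. By Eq.~(\ref{drift}), $U=\Omega Z+\Delta$ with $\|\Delta\|\le0.04\epsilon$. Hence
\begin{align}
\|HU-UE\|&\le\|B-T\|\|Z\|+\tfrac\epsilon4+3\|\Delta\|<\epsilon,\nonumber\\
\|U^\dagger U-I\|&\le\tfrac\epsilon4+2\|Z\|\|\Delta\|+\|\Delta\|^2<\epsilon .
\end{align}
The eigenvalue bound follows from Eq.~(\ref{BT}), Lemma 3 and Weyl's inequality. No gap of $H$ enters these estimates.

Every operand of a pass is a rounded vector or the product of one stored matrix with such a vector, so its entries have $O(\ell)$ bits. After initialization, each entry of the matrices (\ref{six}) is programmed at most once. Each measurement sets $O(N)$ fields and reads $N$ spins. Steps (i)--(iv) otherwise involve only $O(L)$ operations on $O(\ell)$-bit numbers. Together with Lemma 3, the classical cost is $L^2\ell^{O(1)}$. This proves Theorem 1. $\square$

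\emph{Minimum number of measurements}---In our algorithm, $H$ is used only to program couplers, and the output is computed from the readouts. No algorithm with this property can do substantially better, however powerful its annealer.

\textbf{Theorem 2.} \emph{Suppose an algorithm makes at most $ML$ measurements of $N$ spins. Its Hamiltonians may depend arbitrarily on $H$ and on earlier readouts, but its output depends only on the readouts and on random bits independent of $H$. If it achieves Eq.~(\ref{goal}) with probability at least $1/2$ for every $\|H\|\le1$, then}
\begin{equation}
NML\ge L^2\log_2\frac1{3\epsilon}-1 .
\end{equation}

\emph{Proof.} We use a standard volume argument. Draw $H$ uniformly from the operator-norm unit ball of Hermitian matrices, which has real dimension $L^2$. If one output $(U,E)$ is valid for both $H$ and $H'$, then $\|(H-H')U\|\le2\epsilon$. Hence $\|H-H'\|\le2\epsilon/\sqrt{1-\epsilon}\le3\epsilon$. Each output is therefore valid on a fraction at most $(3\epsilon)^{L^2}$ of the ball. For fixed random bits there are at most $2^{NML}$ outputs. Thus $1/2\le2^{NML}(3\epsilon)^{L^2}$. $\square$

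For $\epsilon\le1/L$, Theorem 2 requires $NM\ge\mathrm{const}\times L\ell$, and variant A attains this order. With $O(L)$ spins, it requires $M\ge\mathrm{const}\times\log(1/\epsilon)$. In the same range of $\epsilon$, variant C is therefore within a factor $O(\ell)$ of optimal. We have not closed this last gap.

\emph{Conclusion}---Park and Lee inferred a cost $\eta ML$ with constant $M$ from small tight-binding chains. With a different algorithm, we proved this scaling for all Hermitian matrices and all accuracies, with $M=4$ and a polylogarithmic $\eta$. The classical work falls from cubic to nearly quadratic, which is within logarithmic factors of the size of the output. The price is a logarithmic number of spins per site, which Theorem 2 shows to be necessary in its model for constant $M$ and $\epsilon\le1/L$.

These results concern logical spins with dense couplings, as in the earlier annealing eigensolvers. They do not cover embedding into a sparse chip, and a device that must scale down our fields or couplers needs a correspondingly longer $\eta$. We make no claim of practical speed on present hardware. Nor do the results establish quantum supremacy. The saving over serial diagonalization comes from $L^2\ell^{O(1)}$ couplers acting in parallel, much as in systolic arrays~\cite{Brent}, and any classical Ising machine that reaches local minima achieves the same number of measurements.

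\end{document}
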